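# Auctions, Stretching and Water-Filling: Simpler Nearly-Linear Time Scheduling Algorithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li (arXiv:2111.04897) gave nearly-linear time approximation algorithms for scheduling on unrelated machines and for precedence-constrained scheduling on identical machines. We give shorter proofs of his main theorems.

For makespan on unrelated machines, an auction builds a $(2+\epsilon)$-approximate assignment directly, with no linear program and no rounding. For weighted completion time on unrelated machines, volume constraints followed by a stretching of time suffice to solve the rectangle LP. For precedence constraints, one pass of water-filling gives ratio $2+\epsilon$ on one machine and $3+2\sqrt2+\epsilon$ on identical machines, where Li had $6+\epsilon$. Repeating the water-filling gives $1+\sqrt2+\epsilon$ for unit jobs. No step computes an augmenting path in a residual graph.

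## 1 Introduction

Many approximation algorithms for scheduling solve a relaxation and then round it, and the first step usually dominates the running time. Li [Li23] showed that for several classical problems both steps can be done in nearly-linear time. His results concern two non-preemptive models, each with a set $J$ of $n$ jobs and $m$ machines.

1. **Unrelated machines.** A bipartite graph $(M,J,E)$ lists the allowed pairs, and job $j$ takes time $p_{ij}\in\mathbb Z_{>0}$ on machine $i$ when $ij\in E$.
2. **Identical machines with precedence constraints.** Job $j$ takes time $p_j\in\mathbb Z_{\ge0}$. There are $\kappa$ constraints $j\prec k$, each forbidding $k$ to start before $j$ completes. They are acyclic but need not be transitively closed.

The objective is either the makespan $C_{\max}$ or the weighted completion time $\sum_jw_jC_j$, where $w_j\in\mathbb Z_{>0}$. We name problems in the usual three-field notation.

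For $R||C_{\max}$, the ratio 2 is due to Lenstra, Shmoys and Tardos [LST90]. Li obtains $2+\epsilon$ by combining Young's LP solver [You14], the grouping of Shmoys and Tardos [ST93], and a truncated Hopcroft–Karp algorithm. The recent distributed algorithm of Bernstein, Gupta and Wang [BGW26] also solves the LP and then uses this rounding.

For $R||\sum_jw_jC_j$, Im and Li [IL23] round the time-indexed *rectangle LP* with ratio $1.45$. Li solves this LP through a smaller one built from windows and sub-windows.

For $1|\mathrm{prec}|\sum_jw_jC_j$, the ratio 2 follows from an LP [HSSW97], from a Sidney decomposition [CM99, MQW03], or from the $O(n^2)$-time round-robin rule of Jäger and Warode [JW24]. For unit jobs on identical machines, the ratio $1+\sqrt2$ is from [Li20]. The nearly-linear versions in [Li23] all rest on an augmenting-path flow algorithm that maintains copies of subgraphs.

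### 1.1 Our Results

We number the theorems as in [Li23]. The notation $\tilde O_\epsilon$ hides factors polynomial in $1/\epsilon$ and in the logarithm of the input size. Each statement holds for every $\epsilon>0$.

**Theorem 1.1.** $R||C_{\max}$ has a $(2+\epsilon)$-approximation running in time $\tilde O_\epsilon(|E|)$.

**Theorem 1.2.** A feasible solution to the rectangle LP (2), of cost at most $1+\epsilon$ times the LP value, can be computed in time $\tilde O_\epsilon(|E|)$.

**Theorem 1.3.** $R||\sum_jw_jC_j$ has a randomized $(1.45+\epsilon)$-approximation running in time $\tilde O_\epsilon(|E|)$.

**Theorem 1.4.** $1|\mathrm{prec}|\sum_jw_jC_j$ has a $(2+\epsilon)$-approximation running in time $\tilde O_\epsilon((n+\kappa)\log p_{\max})$, where $p_{\max}=\max_jp_j$.

**Theorem 1.5.** $P|\mathrm{prec},p_j=1|\sum_jw_jC_j$ has a randomized $(1+\sqrt2+\epsilon)$-approximation running in time $\tilde O_\epsilon(n+\kappa)$.

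**Theorem 1.6.** $P|\mathrm{prec}|\sum_jw_jC_j$ has a $(3+2\sqrt2+\epsilon)$-approximation running in time $\tilde O_\epsilon((n+\kappa)\log p_{\max})$.

The two randomized algorithms are randomized in [Li23] too. Theorem 1.6 improves the ratio $6+\epsilon$ to less than $5.83+\epsilon$, and Theorem 1.2 removes Li's $1+\epsilon$ violation of the machine capacities. Two qualifications apply.

- Li writes the rectangle LP with a cutoff $T=\sum_j\max_ip_{ij}$ on completion times. We omit it, which can only lower the LP value, and our solution may run past $T$. The construction in [Li23] also stretches time and does not enforce the cutoff.
- Theorem 1.3 feeds Theorem 1.2 into the rounding algorithm of [IL23], exactly as Li does. We do not simplify that algorithm.

### 1.2 Our Techniques

For makespan, each job picks the machine that minimizes price times processing time. An overloaded machine evicts its oldest job and raises its price when necessary. A single inequality bounds the prices, and the price bound gives the running time.

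For the rectangle LP, we constrain only the volume processed in each of a sequence of geometrically growing cells. Stretching time by a range of factors close to 1 turns these average bounds into pointwise bounds. Long and short jobs are treated alike, and large input numbers need no separate reduction.

For precedence constraints, each job pours its weight into its predecessors, one layer at a time. The poured weight gives a lower bound on the optimum, and the layers give the job order. A maximal flow in each layer is enough for the factor 2, so Theorems 1.4 and 1.6 need no LP and no minimum cut. Theorem 1.5 does need approximate minimum cuts, which we get from $O(\epsilon^{-3})$ maximal flows by double counting.

### 1.3 Other Related Work

Auction algorithms go back to Bertsekas [Ber88]. Holding items at either the current or the previous price is an idea of Garg and Kapoor [GK06], and fast auctions for matching appear in [ALT21, ZH23]. Gairing, Monien and Woclaw [GMW07] gave a combinatorial 2-approximation for $R||C_{\max}$ using generalized flows.

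Time stretching is standard in approximation schemes [A+99], and random stretching was used by Schulz and Skutella [SS97]. Polynomial-time ratios for $R||\sum_jw_jC_j$ have since dropped below $1.45$; see [TX26].

Passing weight to predecessors is also the idea behind [JW24], the closest work to Section 5.1. Lemma 5.2 is in the spirit of Kapralov's multi-pass water-filling for matchings [Kap13].

**Organization.** Section 2 states the two general-purpose tools we use. Sections 3 and 4 treat unrelated machines, and Section 5 treats precedence constraints.

## 2 Preliminaries

We write $a(S)=\sum_{v\in S}a_v$, and $\mathsf{opt}$ for the optimum of the scheduling instance. Arithmetic operations take unit time. We assume that $\epsilon$ is below a small absolute constant and that $1/\epsilon$ is an integer. We prove bounds with error $O(\epsilon)$, which suffices after rescaling $\epsilon$. In the unrelated model no job or machine is isolated.

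### 2.1 Mixed Packing and Covering LPs

The following result is used only in Section 4.

**Theorem 2.1 ([You14]).** Let $\mathbf P,\mathbf C$ be non-negative matrices with $\bar m$ rows and $\bar N$ non-zero entries in total. In time $O(\bar N\epsilon^{-2}\log\bar m)$ one can either correctly report that the system $x\ge0$, $\mathbf Px\le\mathbf 1$, $\mathbf Cx\ge\mathbf 1$ is infeasible, or find $x\ge0$ with $\mathbf Px\le(1+\epsilon)\mathbf 1$ and $\mathbf Cx\ge\mathbf 1/(1+\epsilon)$.

### 2.2 Pouring in an Acyclic Graph

A flow is *blocking* if every source-to-sink path has a saturated arc.

**Theorem 2.2 ([ST83]).** A blocking flow in an acyclic network with $\bar n$ vertices and $\bar m$ arcs can be found in time $O(\bar m\log\bar n)$.

In a directed acyclic graph on $V$, write $u\preceq v$ if $u=v$ or there is a path from $u$ to $v$. A set $S$ is *closed* if $v\in S$ and $u\preceq v$ imply $u\in S$.

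Given supplies $a\ge0$ and capacities $b\ge0$ on $V$, the operation $\mathsf{Pour}(a,b)$ computes a blocking flow in the following network. The source is joined to each $v$ with capacity $a_v$. Each arc of the graph is reversed and has unlimited capacity. Each $u$ is joined to the sink with capacity $b_u$.

The operation returns the amount each vertex sends, the amount each vertex receives, and the set
$$S=\{u:\ u\preceq v\text{ for some }v\text{ that sends less than }a_v\}.$$
It takes nearly-linear time and has two properties.

- **(P1)** The flow decomposes into shipments, each from a vertex $v$ to a vertex $u\preceq v$.
- **(P2)** The set $S$ is closed, every $v\notin S$ sends all of $a_v$, and every $u\in S$ receives all of $b_u$.

For the last assertion, take the path from the source through $v$ and $u$ to the sink. Only its final arc can be the saturated one.

## 3 Makespan on Unrelated Machines

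Fix a target $P\ge\max_j\min_ip_{ij}$ and delete all edges with $p_{ij}>P$. Each machine $i$ has a price $y_i$ and a first-in-first-out queue of jobs, whose total processing time is $\mathsf{load}_i$.

**Algorithm 1 (auction).** Start with all prices equal to 1 and all jobs unassigned. While some job $j$ is unassigned:

1. Choose $i$ with $ij\in E$ minimizing $y_ip_{ij}$. Append $j$ to the queue of $i$ and *stamp* it with the current value of $y_i$.
2. While $\mathsf{load}_i>(2+2\epsilon)P$, unassign the job at the front of the queue, and multiply $y_i$ by $1+\epsilon$ if that job's stamp equals $y_i$.

Abort as soon as a price exceeds $3m/\epsilon$.

A run that ends without aborting has makespan at most $(2+2\epsilon)P$.

**Lemma 3.1.** If $P\ge\mathsf{opt}$, the auction never aborts.

*Proof.* Two invariants hold throughout.

(a) *Every job on $i$ has stamp at least $y_i/(1+\epsilon)$.* The price rises only when the oldest job carries the current price, and then all jobs in the queue do.

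(b) *If $y_i>1$, then $\mathsf{load}_i>(1+2\epsilon)P$.* Such a machine has evicted a job, and each eviction removes at most $P$ from a load above $(2+2\epsilon)P$.

Let $\sigma$ be the current partial assignment and $\sigma^*$ an optimal one. No edge of $\sigma^*$ was deleted. Each assigned job chose its cheapest machine, and prices never fall, so (a) gives
$$y_{\sigma_j}p_{\sigma_jj}\le(1+\epsilon)\,y_{\sigma^*_j}p_{\sigma^*_jj}.$$
Put $Y=\sum_iy_i$. Using (b) on the left and summing over assigned jobs on the right,
$$(1+2\epsilon)P\,(Y-m)\ \le\ \sum_iy_i\,\mathsf{load}_i\ \le\ (1+\epsilon)P\,Y.\tag{1}$$
Hence $\epsilon Y\le(1+2\epsilon)m\le3m$. ∎

*Proof of Theorem 1.1.* In any run, a price takes $L=O(\epsilon^{-1}\log(m/\epsilon))$ values. Once $j$ has been evicted from $i$, the price $y_i$ exceeds the stamp that $j$ had. So $j$ joins $i$ at most once per price, and there are at most $L|E|$ assignments.

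Each job keeps its edges in a heap keyed by $y_ip_{ij}$. Price changes cause at most $L|E|$ key updates, so a run takes time $\tilde O_\epsilon(|E|)$.

The value $P_0=\max_j\min_ip_{ij}$ satisfies $P_0\le\mathsf{opt}\le nP_0$. Try $P=P_0,(1+\epsilon)P_0,\dots$ until a run does not abort. By Lemma 3.1 this takes $O(\epsilon^{-1}\log n)$ runs and ends with $P\le(1+\epsilon)\mathsf{opt}$. The makespan is at most $2(1+\epsilon)^2\mathsf{opt}$. ∎

## 4 Weighted Completion Time on Unrelated Machines

### 4.1 The Rectangle LP

For $ij\in E$ and an integer $s\ge0$, the variable $z_{ijs}\ge0$ is the height of a rectangle for job $j$ that spans $(s,s+p_{ij}]$ on machine $i$. The LP is
$$\min\sum_{i,j,s}w_j(s+p_{ij})z_{ijs}\quad\text{s.t.}\quad\sum_{i,s}z_{ijs}=1\ \ \forall j,\qquad\sum_{j,\ s:\ s<t\le s+p_{ij}}z_{ijs}\le1\ \ \forall i,t.\tag{2}$$
The last sum is the *congestion* of $i$ at time $t$. We may work with real starting times and round them down at the end. This does not raise the cost or change which integers $t$ a rectangle covers.

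Let $\mathsf{lp}$ be the value of (2) and let $Q=\sum_jw_j\min_ip_{ij}$. Then $Q\le\mathsf{lp}\le nQ$. For the upper bound, put each job on its fastest machine and run shorter jobs first.

### 4.2 A Volume Relaxation

Round each $p_{ij}$ up to a power $\hat p_{ij}$ of $1+\epsilon$, and set $N=8n/\epsilon$ and $\delta=\epsilon^2$. The integer powers of $1+\delta$ are the *grid points*. They cut $(0,\infty)$ into *cells*.

A start $s\in[\epsilon\hat p,N\hat p]$ is *allowed* for length $\hat p$ if it is an endpoint of this range, or if $s$ or $s+\hat p$ is a grid point. Using variables $x_{ijs}\ge0$ for allowed starts only, consider
$$\begin{aligned}\min\ \sum_{i,j,s}w_j(s+\hat p_{ij})x_{ijs}\quad\text{s.t.}\quad&\sum_{i,s}x_{ijs}=1&&\forall j,\\ &\sum_{j,s}\big|(s,s+\hat p_{ij}]\cap I\big|\,x_{ijs}\le(1+\epsilon)|I|&&\forall i\text{ and cells }I.\end{aligned}\tag{3}$$

**Lemma 4.1.** The value of (3) is at most $(1+\epsilon)^2\mathsf{lp}$.

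*Proof.* We transform a feasible solution of (2) in three steps.

First we remove late starts. On machine $i$, list the adjacent jobs by increasing $p_{ij}$. Starting at time 0, give each in turn $1/\epsilon$ consecutive slots of length $p_{ij}$. The slots of $j$ end by time $np_{ij}/\epsilon$. Remove all rectangles of $j$ on $i$ that start after this time, and spread their height evenly over the slots of $j$. The cost does not rise, and the congestion is now at most $1+\epsilon$.

Next, multiply all times by $(1+\epsilon)^2$. Each span now has length at least $(1+\epsilon)\hat p_{ij}$, and we keep only its last $\hat p_{ij}$ units. All starts lie in $[\epsilon\hat p_{ij},N\hat p_{ij}]$, and the volume constraints of (3) hold.

Finally, between two consecutive allowed starts, both the cost of a rectangle and its overlap with each cell are affine in $s$. So we can replace each rectangle by a convex combination of its two allowed neighbours, changing neither cost nor volumes. ∎

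Each length has $O(\delta^{-1}\log(N/\epsilon))$ allowed starts. Each rectangle meets $O(\delta^{-1}\log(1/\epsilon))$ cells, because $s\ge\epsilon\hat p$. Thus (3) has $\tilde O_\epsilon(|E|)$ non-zero coefficients, however large the input numbers are.

Write the job constraints as covering constraints and the objective as a packing constraint. Apply Theorem 2.1 with objective budgets $Q,(1+\epsilon)Q,\dots$ until it returns a solution, and rescale each job to total height 1. In time $\tilde O_\epsilon(|E|)$ we obtain $x$ with cost $(1+O(\epsilon))\mathsf{lp}$ and with volume at most $\lambda|I|$ in each cell $I$ of each machine, where $\lambda=1+O(\epsilon)$.

### 4.3 From Volume to Congestion

**Lemma 4.2.** In time $\tilde O_\epsilon(|E|)$ we can turn $x$ into rectangles of the true lengths that schedule every job fully, with cost $(1+O(\epsilon))\mathsf{lp}$ and congestion $1+O(\epsilon)$.

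*Proof.* Fix a machine, and group its variables by *shape* $(\hat p,s)$. Let $\eta>0$ be a parameter chosen below.

For a shape of total height $X>0$, let $R=\lceil X/\eta\rceil$. Let $u_1,\dots,u_R$ be the midpoints of $R$ equal parts of $[1-\epsilon,1]$. Create $R$ slots of height $X/R\le\eta$, where slot $r$ spans $(s/u_r,(s+\hat p)/u_r]$. Fill these slots in order with the jobs of the shape, splitting a job's height when a slot becomes full. Each piece starts at the left end of its slot and fits inside it. The cost grows by a factor of at most $1/(1-\epsilon)$.

Slot $r$ covers time $t$ exactly when $u_rt\in(s,s+\hat p]$. The values $u$ that satisfy this form an interval, which occupies a fraction
$$\pi=\frac{\big|(s,s+\hat p]\cap[(1-\epsilon)t,t]\big|}{\epsilon t}$$
of $[1-\epsilon,1]$. So at most $\pi R+1$ slots cover $t$, and their total height is at most $\pi X+\eta$.

The sum of $\pi X$ over all shapes is the volume of $x$ in $[(1-\epsilon)t,t]$, divided by $\epsilon t$. The cells meeting this interval have total length at most $(\epsilon+2\delta)t$. The sum is therefore at most $\lambda(1+2\epsilon)$.

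A shape can cover $t$ only if $\epsilon\hat p<t\le(N+1)\hat p/(1-\epsilon)$. This leaves at most $H=O(\epsilon^{-3}\log^2(n/\epsilon))$ shapes. With $\eta=\epsilon/H$, the congestion is at most $\lambda(1+2\epsilon)+\epsilon$.

Over all machines, the number of pieces is at most $n/\eta$ plus twice the number of variables of (3). ∎

*Proof of Theorem 1.2.* Let $z$ be the output of Lemma 4.2, with congestion at most $1+\gamma$, where $\gamma=O(\epsilon)$ and $\gamma\le1/2$. Form $z'$ by replacing each rectangle on $(s,s+p]$ with three consecutive copies inside $(3s,3s+3p]$, each of one third the height. Then $z'$ has congestion at most $1/2$, and its cost is at most three times that of $z$.

The mixture $(1-2\gamma)z+2\gamma z'$ has congestion at most $(1-2\gamma)(1+\gamma)+\gamma\le1$. Its cost is at most $1+4\gamma$ times that of $z$. Round its starting times down. ∎

*Proof of Theorem 1.3.* Im and Li [IL23] round any feasible solution of (2) to a schedule whose expected cost is at most $1.45$ times that of the solution. Apply this to the output of Theorem 1.2, and use $\mathsf{lp}\le\mathsf{opt}$.

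Their procedure places each rectangle in a group using a random geometric grid, draws two candidate groups per job, and randomly pairs candidate edges within groups. It then rounds along the resulting paths and cycles, which have $2n$ edges in total, and orders each machine by Smith's rule. As Li observed, these steps take time nearly linear in the number of rectangles. ∎

## 5 Weighted Completion Time with Precedence Constraints

Let $q_j$ be the largest total processing time of a chain ending at $j$, including $j$ itself. These values can be computed in linear time. Jobs with $q_j=0$ are completed at time 0 and removed, so
$$\mathsf{opt}\ge\sum_jw_jq_j\ge w(J).$$
We may assume $m\le n$. Let $C^*$ denote the completion times of an optimal schedule. Whenever we sort jobs, we break ties by a fixed topological order.

### 5.1 Water-Filling

**Algorithm 2.** Set $A_0=J$ and $a=w$. For $h=1,2,\dots$, until some $A_h$ is empty:

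1. Put $\Delta_h=\epsilon(1+\epsilon)^{h-1}w(J)/p(J)^2$.
2. Run $\mathsf{Pour}(a,\Delta_hp)$ on the precedence graph, and let $A_h$ be the returned set.
3. Subtract the amounts sent from $a$.

Output $B_j=p(A_h)/m$, where $h$ is the last index with $j\in A_h$.

Supplies only decrease, so $A_0\supseteq A_1\supseteq\cdots$. For $h\ge1$, a non-empty $A_h$ is closed and so contains a job with $p_k\ge1$. By (P2) that job receives at least $\Delta_h$, which forces $\Delta_h\le w(J)$. There are therefore $O(\epsilon^{-1}\log(p(J)/\epsilon))$ rounds, and the running time is $\tilde O_\epsilon((n+\kappa)\log p_{\max})$.

**Lemma 5.1.** The output satisfies:

1. $B_j\le B_k$ whenever $j\prec k$;
2. $p(\{j:B_j\le t\})\le mt$ for all $t\ge0$;
3. $\sum_jw_jB_j\le(2+3\epsilon)\mathsf{opt}$.

*Proof.* Part 1 holds because the sets $A_h$ are closed and nested. For part 2, all jobs with $B_j\le t$ lie in the largest $A_h$ that satisfies $p(A_h)\le mt$.

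For part 3, the weight sent in round $h$ comes from jobs in $A_{h-1}$, and each of these has $B_j\le p(A_{h-1})/m$. By (P1) this weight stays inside $A_{h-1}$, so it totals at most $\Delta_hp(A_{h-1})$. All weight is eventually sent, hence
$$\sum_jw_jB_j\le\sum_{h\ge1}\frac{\Delta_h\,p(A_{h-1})^2}{m}\le\epsilon\,w(J)+(1+\epsilon)\sum_{h\ge1}\frac{\Delta_h\,p(A_h)^2}{m}.\tag{4}$$

Every set $A$ of jobs satisfies the standard inequality $\sum_{k\in A}p_kC^*_k\ge p(A)^2/(2m)$. To see this, number its jobs in order of completion and note that the $r$-th completes no earlier than $(p_1+\dots+p_r)/m$.

Weight moves from $j$ only to jobs $k\preceq j$, and these have $C_k^*\le C_j^*$. By (P2), each $k\in A_h$ receives $\Delta_hp_k$ in round $h$. Therefore
$$\mathsf{opt}=\sum_jw_jC^*_j\ge\sum_{h\ge1}\Delta_h\sum_{k\in A_h}p_kC^*_k\ge\sum_{h\ge1}\frac{\Delta_h\,p(A_h)^2}{2m}.$$
Substituting into (4) proves part 3. ∎

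*Proof of Theorem 1.4.* Run the jobs in non-decreasing order of $B_j$. The order is feasible by part 1 of Lemma 5.1. Part 2 gives $C_j\le B_j$, and part 3 gives the ratio. ∎

### 5.2 Identical Machines

We use list scheduling in the style of [MQS98], with a reweighted form of the priorities in [Li23]. The constant $3+2\sqrt2$ is also what the conversion in [CMNS01] yields from a 2-approximate one-machine schedule.

*Proof of Theorem 1.6.* Put $F_j=B_j+\sqrt2\,(q_j-p_j)$. If $k\prec j$, then $q_j-p_j\ge q_k$, so
$$F_j\ge F_k+\sqrt2\,p_k.\tag{5}$$
Sort the jobs by $F_j$. Start each job $j$ at the earliest time $S_j$ at which the previous job in the list has started, all predecessors of $j$ are complete, and some machine is free. A heap of machine finishing times implements this rule.

Let $U(t)$ be the amount of time in $[0,t)$ during which some machine is idle. We show by induction along the list that $U(S_j)\le F_j/\sqrt2$. The first job starts at time 0. For a later job $j$ there are two cases.

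- If $S_j=C_k$ for some $k\prec j$, then $U(S_j)\le U(S_k)+p_k\le F_j/\sqrt2$ by (5).
- Otherwise, let $k$ be the previous job in the list. All machines are busy throughout $[S_k,S_j)$, so $U(S_j)=U(S_k)\le F_k/\sqrt2\le F_j/\sqrt2$.

Every job $k$ that runs before $S_j$ has $B_k\le F_k\le F_j$. By Lemma 5.1, these jobs can keep all machines busy for time at most $F_j$. Thus
$$C_j\le\Big(1+\tfrac1{\sqrt2}\Big)F_j+p_j\le\Big(1+\tfrac1{\sqrt2}\Big)B_j+(1+\sqrt2)\,q_j.$$
Multiplying by $w_j$ and summing gives the ratio $(2+\sqrt2)+(1+\sqrt2)+O(\epsilon)$. ∎

### 5.3 Approximate Minimum Cuts

The remaining theorem needs a finer use of pouring. For a closed set $S$ in an acyclic graph with supplies $a$ and capacities $b$, define $\mathrm{cut}(S)=a(V\setminus S)+b(S)$.

**Lemma 5.2.** With $O(\epsilon^{-3})$ calls to $\mathsf{Pour}$, we can find a closed set whose cut is at most $(1+\epsilon)^2$ times the minimum.

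*Proof.* Let $W=1/\epsilon$ and $R=W^2$. Make $R$ copies $a^r$ of the supplies and $R+W-1$ copies $b^h$ of the capacities.

For $r=1,\dots,R$, and within each $r$ for $h=r,\dots,r+W-1$, call $\mathsf{Pour}(a^r,b^h)$. Subtract the amounts sent from $a^r$ and the amounts received from $b^h$. Let $S_{rh}$ be the returned set and $f_{rh}$ the flow value. Put $f_{rh}=0$ for pairs with no call.

After call $(r,h)$, property (P2) says that $a^r$ is used up outside $S_{rh}$ and $b^h$ is used up inside it. Hence
$$\mathrm{cut}(S_{rh})\le\sum_{h'\le h}f_{rh'}+\sum_{r'\le r}f_{r'h}.$$
Sum this over all $RW$ calls. A given $f_{rh}$ occurs $r+W-h$ times in the first sums and at most $h-r+1$ times in the second. So it occurs at most $W+1$ times in total.

Let $S^*$ be a closed set of minimum cut. By (P1), each shipment either starts outside $S^*$ or ends inside it. Therefore $\sum f_{rh}\le(R+W-1)\,\mathrm{cut}(S^*)$. The best $S_{rh}$ has cut at most
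$$\frac{(W+1)(R+W-1)}{RW}\,\mathrm{cut}(S^*)\le(1+\epsilon)^2\,\mathrm{cut}(S^*).\qquad∎$$

### 5.4 Unit Jobs

Assume all $p_j=1$. Let $\tau_d=(1+\epsilon)^d$ for $d=0,\dots,D$, where $D$ is least with $\tau_D\ge n$. A *profile* is a map $\ell:J\to\{\tau_0,\dots,\tau_D\}$ such that $\ell_j\ge q_j$ for all $j$, and $\ell_k\le\ell_j$ whenever $k\prec j$.

The next lemma solves the relaxation used in [Li23], by multiplicative weights with the step sizes of Garg and Könemann [GK07].

**Lemma 5.3.** In time $\tilde O_\epsilon(n+\kappa)$ we can find a distribution on $\tilde O_\epsilon(1)$ profiles such that, for some $\lambda=1+O(\epsilon)$ with $\lambda\ge1$,
$$\mathbb E\sum_jw_j\ell_j\le\lambda\,\mathsf{opt}\qquad\text{and}\qquad\sum_j\Pr[\ell_j\le\tau_d]\le\lambda m\tau_d\quad\text{for all }d.$$

*Proof.* Fix a budget $\Phi$. Give each profile a vector $v(\ell)$ with $K=D+2$ coordinates:
$$v_d=\frac{|\{j:\ell_j\le\tau_d\}|}{m\tau_d}\quad(0\le d\le D),\qquad v_{D+1}=\frac{\sum_jw_j\ell_j}{\Phi}.$$
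If $\Phi\ge(1+\epsilon)\mathsf{opt}$, then rounding each $C_j^*\in[1,n]$ up to the next $\tau_d$ gives a profile with $v\le\mathbf 1$.

*The oracle.* For $y\ge0$, minimizing $y\cdot v(\ell)$ is a cut problem. Take the vertices $(j,d)$ with $d<D$ and $\tau_d\ge q_j$. Add arcs from $(j,d+1)$ to $(j,d)$, and from $(k,d)$ to $(j,d)$ for $k\prec j$, whenever both ends exist. This graph is acyclic and has size $\tilde O_\epsilon(n+\kappa)$.

Profiles correspond bijectively to closed sets through $S=\{(j,d):\ell_j\le\tau_d\}$. With
$$a_{jd}=\frac{y_{D+1}w_j(\tau_{d+1}-\tau_d)}{\Phi},\qquad b_{jd}=\frac{y_d}{m\tau_d},$$
the value $y\cdot v(\ell)$ equals $\mathrm{cut}(S)$ plus a non-negative constant. So Lemma 5.2 minimizes it within a factor $(1+\epsilon)^2$.

*The iteration.* Start with $u=0\in\mathbb R^K$ and $\Theta=0$. While $\Theta<\epsilon^{-2}\ln K$:

1. Set $y_r=(1+\epsilon)^{u_r}$ for each coordinate $r$, and get a profile $\ell$ from the oracle.
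2. Abort if $y\cdot v(\ell)>(1+\epsilon)^2\|y\|_1$.
3. Record $\ell$ with mass $\mu=1/\max(1,\|v(\ell)\|_\infty)$. Add $\mu v(\ell)$ to $u$ and $\mu$ to $\Theta$.

Since $(1+\epsilon)^x\le1+\epsilon x$ on $[0,1]$, an iteration multiplies $\|y\|_1$ by at most $1+\epsilon(1+\epsilon)^2\mu$. At all times, therefore,
$$u_r\ln(1+\epsilon)\le\ln K+\epsilon(1+\epsilon)^2\Theta.$$
Each iteration raises $\Theta+\|u\|_1$ by at least 1, so there are $O(\epsilon^{-2}K\log K)$ iterations. If the loop ends without aborting, then $\ln K\le\epsilon^2\Theta$. The masses $\mu/\Theta$ then form a distribution with $\mathbb E\,v=u/\Theta\le(1+O(\epsilon))\mathbf 1$.

No abort occurs when $\Phi\ge(1+\epsilon)\mathsf{opt}$, and $w(J)\le\mathsf{opt}\le n\,w(J)$. Try $\Phi=w(J),(1+\epsilon)w(J),\dots$ and keep the first run that does not abort. It has $\Phi\le(1+\epsilon)^2\mathsf{opt}$. ∎

The rounding and its ratio are due to [Li20]. We include a short analysis, based on an area estimate. Put $\alpha=\sqrt2-1$, so that $1/\alpha=1+\sqrt2$ and $1-\alpha=\sqrt2\,\alpha$.

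**Lemma 5.4.** If $h:(0,1]\to[0,1]$ is non-decreasing, then the set $Z=\{\theta:h(\theta)\ge\theta\}$ has measure at most $\alpha^{-1}\int_\alpha^1h$.

*Proof.* Let $z_1$ and $z_2$ be the measures of $Z\cap(0,\alpha]$ and $Z\cap(\alpha,1]$. Consider the region under $h$ over $(\alpha,1]$. For each $\theta\in Z$, it contains the horizontal segment $(\max(\theta,\alpha),1]\times\{\theta\}$. If $\theta>\alpha$, it also contains the vertical segment $\{\theta\}\times(0,\theta]$.

Below height $\alpha$, the horizontal segments have area $z_1(1-\alpha)$ and the vertical ones have area $z_2\alpha$. Above height $\alpha$, the two segments of each $\theta\in Z\cap(\alpha,1]$ have lengths $1-\theta$ and $\theta-\alpha$. One of the two families therefore has area at least $z_2(1-\alpha)/2$ there. Altogether,
$$\int_\alpha^1h\ \ge\ \alpha\max(\sqrt2z_1,z_2)+\frac{\alpha z_2}{\sqrt2}\ \ge\ \alpha(z_1+z_2).$$
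The last step bounds the maximum below by the average with weights $1/\sqrt2$ and $1-1/\sqrt2$. ∎

*Proof of Theorem 1.5.* Take the distribution of Lemma 5.3, and let $g_j(\theta)=\min\{t:\Pr[\ell_j\le t]\ge\theta\}$ for $\theta\in(0,1]$. Then $g_j$ is non-decreasing, $g_j\ge q_j$, and $\int_0^1g_j=\mathbb E\,\ell_j$. Also $g_k\le g_j$ whenever $k\prec j$.

Draw $\theta$ uniformly and sort the jobs by $g_j(\theta)$. In each unit slot, run the first $m$ available jobs of the list, or all of them if there are fewer. With a heap this takes time $O(\kappa+n\log n)$.

Fix $j$, and let $L$ be the prefix of the list that ends at $j$. It contains all predecessors of $j$. In each slot until $j$ completes, either $m$ jobs of $L$ run or every available job of $L$ runs. In the second case the longest unfinished chain ending at $j$ gets shorter. This is Graham's argument [Gra69], and it gives
$$C_j\le q_j+\tfrac1m\big|\{k:g_k(\theta)\le g_j(\theta)\}\big|.$$

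Let $h_k(\theta)=\Pr[\ell_k\le g_j(\theta)]$. This function is non-decreasing, and $g_k(\theta)\le g_j(\theta)$ holds exactly when $h_k(\theta)\ge\theta$. Lemma 5.3 gives $\sum_kh_k\le\lambda mg_j$. By Lemma 5.4,
$$\mathbb E\,C_j\le q_j+\frac1{\alpha m}\int_\alpha^1\sum_kh_k\le\frac1\alpha\int_0^\alpha g_j+\frac\lambda\alpha\int_\alpha^1g_j\le(1+\sqrt2)\,\lambda\,\mathbb E\,\ell_j.$$
Multiplying by $w_j$ and summing gives expected cost at most $(1+\sqrt2)\lambda^2\,\mathsf{opt}$. ∎
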